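\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Necessary and Sufficient Conditions for the Universality of\\ Approximate Message Passing Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Wigner matrices for which Lipschitz Approximate Message Passing (AMP) algorithms behave as they do under Gaussian noise. For i.i.d.\ standardized entries distributed as $a$, universality holds for $m$ iterations if and only if $s^{4-4/m}\,\p(|a|>s)\to0$. For bounded nonlinearities, Lindeberg's condition suffices for every $m$. The sufficiency extends to variance profiles, to sparse matrices of any diverging degree, and to all non-separable Lipschitz algorithms whose Gaussian iterates are delocalized. No bound on the operator norm is assumed.
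\end{abstract}

\section{Introduction}

Approximate Message Passing (AMP) algorithms alternate between a multiplication by a large random matrix and a nonlinear update. They are standard tools in compressed sensing \cite{DMM}, in low-rank matrix estimation \cite{MV}, and in the theory of mean-field spin glasses \cite{Bol,Mon}. In the spiked model, for instance, one observes
\[
\hat A_n=\frac{A}{\sqrt n}+\frac Zn,
\]
with a symmetric noise $A$ and a signal $Z$, and iterates with $\hat A_n$ in order to estimate $Z$. When the noise is Gaussian, the limits of empirical averages along the orbit are given by an explicit recursion, the state evolution \cite{BM,BMN,Bol}. The universality problem asks which other noise matrices lead to the same limits.

The first answer, for polynomial updates and subgaussian entries, is due to Bayati, Lelarge and Montanari \cite{BLM}. Our starting point is the theorem of Chen and Lam \cite{CL}, which covers general Lipschitz iterations with a signal matrix, again under subgaussian noise. It has since been extended in several directions. Wang, Zhong and Fan \cite{WZF} allow variance profiles and sparsity, assuming a condition on the moments of all orders and a bound on the operator norm of $A/\sqrt n$. Han \cite{Han} gives entrywise, nonasymptotic estimates for subgaussian noise. Lovig, Wang and Fan \cite{LWF} treat non-separable updates that can be approximated by polynomials with a bounded composition property, for entries with bounded moments of all orders. Most recently, Dwivedi and Kim \cite{DK} proved universality for rectangular matrices whose entries have uniformly integrable fourth powers. See \cite{DLS,GJKP} for matrices with dependent or deterministic entries.

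The above results for Lipschitz updates and independent entries all concern matrices whose normalized operator norm stays bounded. It is this bound that makes the iteration stable under perturbations. It fails as soon as $s^4\p(|a|>s)\to\infty$, and it fails for random graphs of average degree $o(\log n)$.

In this paper we show that universality continues well beyond this regime, and we locate the point where it ends. The answer depends on the number of iterations. For i.i.d.\ entries with a fixed standardized law, the conclusion of the theorem of Chen and Lam holds for $m$ iterations if and only if
\[
\lim_{s\to\infty}s^{4-4/m}\,\p(|a|>s)=0.
\]
In particular, it holds for all $m$ if and only if $\e|a|^p<\infty$ for every $p<4$. We also give a necessary and sufficient condition when the law depends on $n$ and the test functions have quadratic growth. The sufficiency comes from a theorem on non-separable algorithms, in which the polynomial approximation hypothesis of \cite{LWF} is replaced by a simple property of the Gaussian orbit.

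Our approach uses neither a moment expansion nor derivatives of the orbit. We represent a statistic of the orbit as the value of a max-min problem that is affine in the noise, and apply Lindeberg's method to this value. The rows responsible for a large operator norm are then put back one dyadic scale at a time.

\section{Main results}

For $x\in\R^d$, let $\|x\|_p$ be the $\ell_p$-norm and let $|x|_p=d^{-1/p}\|x\|_p$ be its normalized version. Scalar functions act on vectors coordinate by coordinate, and $x\circ x'$ is the coordinatewise product. Let $M_n(\R)$ be the space of real symmetric $n\times n$ matrices, with operator norm $\|\cdot\|$. Write $X_n=X/\sqrt n$ and $\hat X_n=X_n+Z/n$. For $K\geq1$, set
\[
\tau_K(s)=\max(-K,\min(s,K)),\qquad T_K(x)=|x-\tau_Kx|_2 .
\]
Thus $T_K(x)$ is the distance from $x$ to $[-K,K]^d$, and it is $1$-Lipschitz for $|\cdot|_2$. Random variables $\eps_{n,K}$ are called \emph{negligible} if
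\[
\lim_{K\to\infty}\limsup_{n\to\infty}\p(|\eps_{n,K}|>\delta)=0\quad\text{for all }\delta>0.
\]
A sequence of random vectors $x$ is \emph{delocalized} if $T_K(x)$ is negligible. This holds, for example, if the squares of the coordinates form a uniformly integrable family.

\begin{definition}\label{def1}
Let $F_t:\R^{t+2}\to\R$ be Lipschitz for $t\geq0$. The generalized AMP orbit of $X\in M_n(\R)$ starts at $u^{[0]}(X)=u^0$ and evolves by
\[
u^{[t+1]}(X)=F_t\bigl(\hat X_nu^{[t]}(X),u^{[t]}(X),\ldots,u^{[0]}(X)\bigr).
\]
For $\phi:\R^{k+1}\to\R$, set $\Phi_{k,n}(X)=\frac1n\sum_{i=1}^n\phi(u_i^{[k]}(X),\ldots,u_i^{[0]}(X))$.
\end{definition}

The iteration of \cite{CL} is the case where $F_t$ ignores its second argument. Our only assumption on the data is that $u^0\in\R^n$ and $Z\in M_n(\R)$, the latter viewed as a vector in $\R^{n^2}$, are delocalized. This is weaker than the exponential moment bounds of \cite{CL}.

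The noise $A=(a_{ij})\in M_n(\R)$ has independent centered entries on and above the diagonal. Their laws may depend on $i,j,n$, and $\e a_{ij}^2\leq\sigma^2$ for a fixed $\sigma\geq1$. Let $G=(g_{ij})$ be the Gaussian matrix of this kind with $\e g_{ij}^2=\e a_{ij}^2$. We take $A$, $G$ and $(u^0,Z)$ to be independent. For $k\geq1$, we say that $A$ satisfies $(H_k)$ if Lindeberg's condition
\begin{equation}\label{lind}
\lim_{n\to\infty}\max_{i,j}\e\bigl[a_{ij}^2;|a_{ij}|>\eps\sqrt n\bigr]=0\quad\text{for all }\eps>0
\end{equation}
holds and, in case $k\geq2$, also
\begin{equation}\label{tail}
\lim_{n\to\infty}\int_1^{n^{1/(2k)}}s^{2k-1}\nu_n(s)\,ds=0,\quad\text{where }\nu_n(s):=n\max_{i,j}\p(|a_{ij}|>s\sqrt n).
\end{equation}
We call $\phi$ pseudo-Lipschitz if $|\phi(x)-\phi(x')|\leq C(1+\|x\|_2+\|x'\|_2)\|x-x'\|_2$.

\begin{theorem}\label{thm1}
Let $k\geq1$. Under $(H_k)$, the following limits hold in probability.
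\begin{itemize}
\item[(i)] $\Phi_{k,n}(A)-\Phi_{k,n}(G)\to0$ for every pseudo-Lipschitz $\phi$.
\item[(ii)] $\Phi_{k+1,n}(A)-\Phi_{k+1,n}(G)\to0$ for every Lipschitz $\phi$.
\end{itemize}
If each $F_t$ is bounded, then \eqref{lind} alone implies (ii) for every $k$.
\end{theorem}

The next result shows that $(H_k)$ cannot be weakened. In it, ``(i) holds'' means that (i) is true for all choices of $(F_t)$, $u^0$, $Z$ and $\phi$, and likewise for (ii). The proof uses only $Z=0$, the power iteration, and a constant or standard Gaussian $u^0$, all of which are allowed in \cite{CL}.

\begin{theorem}\label{thm2}
Let $k\geq1$. Suppose that for each $n$ the variables $(a_{ij})_{i\leq j}$ are i.i.d.\ with mean zero and variance one.
\begin{itemize}
\item[(a)] Statement (i) holds if and only if $(H_k)$ holds.
\item[(b)] Suppose also that their law is that of a variable $a$ not depending on $n$. Then each of $(H_k)$, (i), (ii), and the restriction of (ii) to bounded $\phi$ is equivalent to
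\begin{equation}\label{iid}
\lim_{s\to\infty}s^{4k/(k+1)}\,\p(|a|>s)=0.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
By Markov's inequality, $(H_k)$ holds for all $k$ if the fourth moments of the entries are uniformly bounded. It also holds for all $k$ if $n\max_{i,j}\e|a_{ij}/\sqrt n|^p\to0$ for all integers $p\geq3$. So it follows from the moment assumptions made on independent entries in each of \cite{CL,DK,Han,LWF,WZF}.
\end{remark}

\begin{example}
Let $a$ be a standardized Student variable with $p>2$ degrees of freedom. Averages of Lipschitz functions are universal for $m$ iterations if and only if $m(4-p)<4$. For $p=3$, three iterations are always universal, while four need not be. If the nonlinearities are bounded, such as $\tanh$, any number of iterations is universal for every $p>2$.
\end{example}

\begin{example}
Let $A$ be the adjacency matrix of an Erd\H{o}s--R\'enyi graph with average degree $d_n\leq n/2$, with its off-diagonal entries standardized. If $d_n\to\infty$, at any speed, then $\max_{i,j}|a_{ij}|=o(\sqrt n)$ and $(H_k)$ holds for all $k$. The operator norm assumption of \cite{WZF} excludes the range $d_n=o(\log n)$; see \cite{BBK}.
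\end{example}

The same conclusions hold for the usual AMP with its Onsager correction.

\begin{definition}\label{def2}
For $t\geq0$, let $f_t\in C^1(\R^{t+1})$ be Lipschitz with Lipschitz gradient. Set $v^{[0]}=u^0$ and
\[
v^{[t+1]}=\hat X_nf_t(v^{[t]},\ldots,v^{[0]})-\sum_{j=1}^tb_{t,j}f_{j-1}(v^{[j-1]},\ldots,v^{[0]}),\qquad
b_{t,j}=\frac1n\sum_{i=1}^n\frac{\partial f_t}{\partial v^{[j]}}(v_i^{[t]},\ldots,v_i^{[0]}).
\]
\end{definition}

\begin{theorem}\label{thm3}
Theorem \ref{thm1} remains true with $v^{[t]}$ and $f_t$ in place of $u^{[t]}$ and $F_t$.
\end{theorem}

Our last result dispenses with the coordinatewise structure. From here on, a superscript on a vector is a time index.

\begin{definition}\label{def3}
An algorithm $Q$ of depth $k$ consists of a vector $Q_0\in\R^n$ and maps $Q_t:(\R^n)^t\to\R^n$ for $1\leq t\leq k$. For $y=(y^0,\ldots,y^k)\in(\R^n)^{k+1}$, write $Q_t(y)=Q_t(y^0,\ldots,y^{t-1})$. The queries and answers of $Q$ on $W\in M_n(\R)$ are defined recursively by
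\[
q^t(W)=Q_t(y(W)),\qquad y^t(W)=Wq^t(W),\qquad 0\leq t\leq k.
\]
Let $\Psi:(\R^n)^{k+1}\to\R$. Both $Q$ and $\Psi$ may be random. The pair $(Q,\Psi)$ is admissible if for every $\rho>0$ there is a nonrandom $L$, independent of $n$, such that
\begin{gather}
|Q_t(0)|_2\leq L,\qquad |Q_t(y)-Q_t(z)|_2\leq L\sum_{s<t}|y^s-z^s|_2\quad(0\leq t\leq k),\label{lipQ}\\
|\Psi(y)-\Psi(z)|\leq L\Bigl(\sum_{s<k}|y^s-z^s|_2+|y^k-z^k|_1\Bigr),\label{lipPsi}
\end{gather}
whenever $|y^s|_2,|z^s|_2\leq\rho$ for all $s<k$.
\end{definition}

\begin{theorem}\label{thm4}
Let $k\geq1$ and assume $(H_k)$. Let $(Q,\Psi)$ be admissible of depth $k$ and independent of $(A,G)$. If the Gaussian queries $q^0(G_n),\ldots,q^k(G_n)$ are delocalized, then
\[
\Psi(y(A_n))-\Psi(y(G_n))\to0\quad\text{in probability.}
\]
\end{theorem}

\begin{remark}
Delocalization cannot be omitted, since the answer to the query $\sqrt n\,e_1$ is a column of $A$. Example 1.1 of \cite{LWF} shows that a non-separable algorithm can create such a spike by itself. Theorem \ref{thm4} says that, under $(H_k)$, localization of a query is the only way in which universality can fail, and that it can be detected in the Gaussian model. Since variances may vanish, the theorem also covers a rectangular matrix, placed in the off-diagonal blocks of $A$. Each multiplication by this matrix or its transpose then counts as one step.
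\end{remark}

The proof of Theorem \ref{thm4} has two parts. Suppose first that the queries are bounded. Since approximate solutions of the equations $y^t=WQ_t(y)$ are close to the true orbit, for large $\lambda$ we have
\[
\Psi(y(W))\approx\max_y\ \min_{\theta^0,\ldots,\theta^k\in\{\pm1\}^n}\Bigl(\Psi(y)-\frac\lambda n\sum_t\la\theta^t,y^t-WQ_t(y)\ra\Bigr).
\]
The objective is affine in $W$, so no derivative of $Q$ is ever needed. We compare such values by smoothing and Lindeberg's exchange, a technique that we borrow from \cite{CH,Cha,HS,OT}. In particular, Han and Shen \cite{HS} proved universality of min-max values over sets bounded in $\ell_\infty$. What we add here is the representation of the orbit itself.

The second part removes the bound on the queries. We shrink the heavy rows of the matrix, as in the regularization of sparse graphs \cite{FO,LLV}, and control the norm of the result with the nonbacktracking estimate of \cite{BBK}. We then restore these rows scale by scale. At scale $r$, the matrix has norm $O(r)$, so each step amplifies an error by at most $O(r)$. A leave-one-out argument, a device used for AMP in \cite{BHX,Han}, shows that the error injected at this scale is small. Condition \eqref{tail} is what makes the errors summable.

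All our statements concern convergence in probability for a fixed number of iterations, with an initialization independent of the noise. We do not recover the almost sure convergence of \cite{WZF} or the entrywise rates of \cite{Han}, and we do not treat spectral initialization.

Section \ref{sec:bdd} deals with bounded algorithms and Section \ref{sec:heavy} with heavy rows. Theorem \ref{thm4} is proved in Section \ref{sec:gen}, Theorems \ref{thm1} and \ref{thm3} in Section \ref{sec:amp}, and Theorem \ref{thm2} in Section \ref{sec:nec}. The Appendix contains two matrix norm bounds.

\section{Universality for bounded algorithms}\label{sec:bdd}

Since we will truncate the noise, we allow a small bias. A sequence of random matrices $W\in M_n(\R)$ with independent upper triangular entries is called \emph{regular} if $\e W_{ij}^2\leq\sigma^2/n$ and, for every $\eps>0$,
\begin{equation}\label{reg}
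\max_{i,j}\Bigl(|\e W_{ij}|+\bigl|\e W_{ij}^2-\tfrac1n\e g_{ij}^2\bigr|+\e\bigl[W_{ij}^2;|W_{ij}|>\eps\bigr]\Bigr)=o(1/n).
\end{equation}
The matrix $G_n$ is regular, and so is $A_n$ under \eqref{lind}. We always take $n$ so large that $|\e W_{ij}|\leq1/n$.

For $y\in(\R^n)^{k+1}$, put $|y|_1=\sum_t|y^t|_1$. Fix a nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0+)=0$, and consider pairs $(Q,\Psi)$ such that for all $y,z,t$,
\begin{equation}\label{cont}
|Q_t(y)-Q_t(z)|_2\leq\omega\Bigl(\sum_{s<t}|y^s-z^s|_1\Bigr),\qquad|\Psi(y)-\Psi(z)|\leq\omega(|y-z|_1).
\end{equation}

\begin{proposition}\label{prop:bdd}
Let $W$ be regular. Let $(Q,\Psi)$ be independent of $(W,G)$ and satisfy \eqref{cont}. Suppose that $\|Q_t(y)\|_\infty\leq K$ for all $t,y$, where $K$ is a constant. Then $\Psi(y(W))-\Psi(y(G_n))\to0$ in probability.
\end{proposition}

\subsection{Stability}

In place of the operator norm we use $N(X)=\sup\{|Xx|_1:|x|_2\leq1\}$. By duality and the symmetry of $X$,
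\begin{equation}\label{dual}
|Xx|_2\leq N(X)\|x\|_\infty .
\end{equation}
Lemma \ref{lem:21} shows that $\e N(W)$ is bounded for regular $W$. Define the residual of $y$ by
\[
\mathcal R_X(y)=\sum_{t=0}^k|y^t-XQ_t(y)|_1 .
\]

\begin{lemma}\label{lem:stab}
Assume \eqref{cont}. For all $\eps,N_0>0$ there is $\delta>0$, depending only on $\eps,N_0,\omega,k$, such that $N(X)\leq N_0$ and $\mathcal R_X(y)\leq\delta$ imply $|\Psi(y)-\Psi(y(X))|\leq\eps$.
\end{lemma}

\begin{proof}
The numbers $c_t=|y^t-y^t(X)|_1$ satisfy $c_0\leq\delta$ and $c_t\leq\delta+N_0\,\omega(c_0+\cdots+c_{t-1})$. By induction they tend to zero with $\delta$, uniformly in all the other data.
\end{proof}

\subsection{Proof of Proposition \ref{prop:bdd}}

The estimates below are uniform in $(Q,\Psi)$, so by conditioning we may take this pair to be nonrandom. Fix $\eps,N_0>0$ and take $\delta$ from Lemma \ref{lem:stab}. Set $S=(k+1)N_0K$ and $\lambda=\omega(2S)/\delta$. Choose $\eta>0$ so that
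\[
\omega(\eta)+\lambda\bigl(\eta+(k+1)N_0\,\omega(\eta)\bigr)\leq\eps .
\]
Let $\mathcal Y$ be the set of all $y$ with $|y|_1\leq S$ whose coordinates are integer multiples of $\eta/(k+1)$. The number of points of $\mathbb Z^d$ with $\ell_1$-norm at most $m$ is at most $e^m(\sum_{j\in\mathbb Z}e^{-|j|})^d$. Hence $|\mathcal Y|\leq e^{Cn}$, where in this proof $C$ may depend on everything but $n$ and $(Q,\Psi)$. Define
\[
V(X)=\max_{y\in\mathcal Y}\bigl(\Psi(y)-\lambda\mathcal R_X(y)\bigr).
\]
We claim that
\begin{equation}\label{rep}
|V(X)-\Psi(y(X))|\leq\eps\quad\text{whenever }N(X)\leq N_0 .
\end{equation}
Note that $|y(X)|_1\leq S$. Let $y\in\mathcal Y$. If $\mathcal R_X(y)\leq\delta$, then $\Psi(y)\leq\Psi(y(X))+\eps$ by Lemma \ref{lem:stab}. Otherwise,
\[
\Psi(y)-\lambda\mathcal R_X(y)\leq\Psi(y(X))+\omega(2S)-\lambda\delta=\Psi(y(X)).
\]
This bounds $V(X)$ from above. For the lower bound, round the coordinates of $y(X)$ toward zero. This gives $y\in\mathcal Y$ with $|y-y(X)|_1\leq\eta$ and $\mathcal R_X(y)\leq\eta+(k+1)N_0\,\omega(\eta)$. Now \eqref{rep} follows from the choice of $\eta$.

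Next, write $nV(X)=\max_{y\in\mathcal Y}\min_\theta H_{y,\theta}(X)$, where $\theta$ ranges over $(\{\pm1\}^n)^{k+1}$ and
\[
H_{y,\theta}(X)=n\Psi(y)-\lambda\sum_{t=0}^k\la\theta^t,y^t-XQ_t(y)\ra .
\]
For $\beta>0$, set
\[
V_\beta(X)=\frac1{n\beta}\log\sum_{y\in\mathcal Y}\exp\Bigl(-\log\sum_\theta e^{-\beta H_{y,\theta}(X)}\Bigr).
\]
Both sums have at most $e^{Cn}$ terms. So we can fix $\beta$, independent of $n$, such that $|V_\beta-V|\leq\eps$ everywhere.

Let $\partial_{ij}$ be the derivative in the variable $X_{ij}=X_{ji}$. The function $H_{y,\theta}$ is affine, with $|\partial_{ij}H_{y,\theta}|\leq2\lambda(k+1)K$. The first three derivatives of a function $\log\sum_\alpha e^{\psi_\alpha}$ are fixed polynomials in Gibbs averages of products of the first three derivatives of the $\psi_\alpha$. They are therefore bounded in terms of these derivatives alone, whatever the number of summands. Using this twice, we get
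\[
\sup_X|\partial_{ij}^mV_\beta(X)|\leq C/n,\qquad m=1,2,3.
\]
Replace the entries of $W$ by those of an independent copy of $G_n$, one at a time, and expand to second order around zero in the entry being replaced. The remainder at the value $x$ is at most $Cn^{-1}\min(x^2,|x|^3)$. By \eqref{reg}, each replacement changes the expectation of $V_\beta$ by $o(n^{-2})$, uniformly in $i,j$. Hence $\e V_\beta(W)-\e V_\beta(G_n)\to0$. By the Efron--Stein inequality, the variances of $V_\beta(W)$ and $V_\beta(G_n)$ are at most $n^2(C/n)^2\sigma^2/n$. Thus $V_\beta(W)-V_\beta(G_n)\to0$ in probability, and \eqref{rep} gives
\[
\p\bigl(|\Psi(y(W))-\Psi(y(G_n))|>5\eps\bigr)\leq\p(N(W)>N_0)+\p(N(G_n)>N_0)+o(1).
\]
Since $N_0$ is arbitrary, Lemma \ref{lem:21} finishes the proof.\qed

\section{Removing the heavy rows}\label{sec:heavy}

We call $Q$ an \emph{$L$-algorithm} if \eqref{lipQ} holds for all $y,z$. In this section, $W$ is regular and $Q$ is a nonrandom $L$-algorithm of depth $k$. Constants $C$ depend only on $k,L,\sigma$, and the terms $o(1)$ are uniform in $Q$. We will use the tail condition in the form
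\begin{equation}\label{tail2}
\int_1^\infty s^{2k-1}\nu(s)\,ds\to0,\quad\text{where }\nu(s):=n\max_{i,j}\p(|W_{ij}|>s).
\end{equation}
The main estimate says that $k$ multiplications cannot distinguish $W$ from a matrix of bounded norm.

\begin{proposition}\label{prop:heavy}
Let $k\geq2$ and assume \eqref{tail2}. There exist a matrix $W_*$ and an event $\Omega$, both determined by $W$, such that $\p(\Omega)\to1$, $\|W_*\|\leq C$ on $\Omega$, and
\begin{equation}\label{heavy1}
\e\bigl[|y^t(W)-y^t(W_*)|_2^2;\Omega\bigr]=o(1),\qquad t<k.
\end{equation}
If moreover $\|Q_s(y)\|_\infty\leq K$ for all $s,y$, with $K\geq1$ fixed, then
\begin{equation}\label{heavy2}
\e\bigl[T_{K^3}(y^t(W_*))^2;\Omega\bigr]\leq C/K^2+o(1),\qquad t<k.
\end{equation}
\end{proposition}

Here is the construction. Let $h(s)=\min(s^2,|s|)$. For $X\in M_n(\R)$, let $\Lambda(X)$ be the diagonal matrix with entries
\[
\Lambda_i(X)=1+\sum_jh(X_{ij}).
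\]
The $i$-th row of $X$ has $\ell_2$-norm at most $\Lambda_i(X)$, because $s^2\leq h(s)+h(s)^2$. Call $X$ \emph{tame} if
\[
\|\Lambda(X)^{-1/2}X\Lambda(X)^{-1/2}\|\leq C_0,
\]
where $C_0$ is the constant in Lemma \ref{lem:tame}. Let $W^{(i)}$ be $W$ with its $i$-th row and column set to zero, and define
\[
\Omega_i=\{W^{(i)}\text{ is tame}\},\qquad\Omega=\{W\text{ is tame}\}\cap\Omega_1\cap\cdots\cap\Omega_n .
\]
By Lemma \ref{lem:tame}, $\p(\Omega^c)\leq C/n$. For $r\geq1$, let $D_r(X)$ be the diagonal matrix with entries $\min(1,(2-\Lambda_i(X)/r)_+)$, and put
\[
X_{[r]}=D_r(X)XD_r(X).
\]
Since $D_r(X)$ vanishes where $\Lambda_i(X)\geq2r$, a tame $X$ satisfies $\|X_{[r]}\|\leq2C_0r$. Finally, set
\[
R=12(1+\sigma^2),\qquad\mathcal D=\{R,2R,4R,\ldots\},\qquad W_*=W_{[R]}.
\]
We abbreviate $\Lambda=\Lambda(W)$.

\subsection{Some auxiliary lemmas}

\begin{lemma}\label{lem:det}
Let $r\geq1$ and $\|X\|,\|X'\|\leq4C_0r$. Then $|q^t(X)|_2\leq Cr^t$, and
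\[
\|q^t(X)-q^t(X')\|_2\leq C\sum_{s<t}r^{t-1-s}\|(X-X')q^s(X')\|_2 .
\]
\end{lemma}

\begin{proof}
Both bounds follow from \eqref{lipQ} by induction on $t$. For the second one, use
$y^t(X)-y^t(X')=X(q^t(X)-q^t(X'))+(X-X')q^t(X')$.
\end{proof}

The weight of the rows above scale $r$ is measured by
\[
\kappa(r)=n\max_{i,j}\e\bigl[W_{ij}^2;|W_{ij}|>r/3\bigr]+r^2\max_i\p(\Lambda_i>r/3).
\]

\begin{lemma}\label{lem:row}
Let $w$ be the $i$-th row of $W$, let $x\in\R^n$ be nonrandom, and let $r\geq1$. Then
\begin{align}
\e\bigl[\la w,x\ra^2+\|h(w)\circ x\|_2^2\bigr]&\leq C|x|_2^2,\label{row1}\\
\e\bigl[\la w,x\ra^2+\|h(w)\circ x\|_2^2;\Lambda_i>r\bigr]&\leq C\kappa(r)|x|_2^2 .\label{row2}
\end{align}
Moreover, uniformly in $i$ and $x$, we have $\e\|h(w)\circ x\|_2^2=o(1)|x|_2^2$, and if $\|x\|_\infty\leq K$, then
\begin{equation}\label{row3}
\la w,x\ra=S_1+S_2\quad\text{with}\quad\e S_1^4\leq CK^4,\quad\e S_2^2=o(1)K^2 .
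\end{equation}
\end{lemma}

\begin{proof}
We have $h(s)\leq|s|$ and $|\la\e w,x\ra|\leq|x|_2$, which gives \eqref{row1}. Since $h(s)^2=s^2\min(s^2,1)$, \eqref{reg} gives $\e h(w_j)^2=o(1/n)$, and so $\e\|h(w)\circ x\|_2^2=o(1)|x|_2^2$.

For \eqref{row3}, let $S_1=\sum_jx_jw_j1_{\{|w_j|\leq1\}}$. Its summands are independent and bounded by $K$, its variance is at most $\sigma^2K^2$, and $|\e S_1|\leq(1+\sigma^2)K$. Hence $\e S_1^4\leq CK^4$. The remainder satisfies $\e S_2^2\leq K^2(\ell+\ell^2)$, where $\ell=\sum_j\e[w_j^2;|w_j|>1]=o(1)$.

For \eqref{row2}, let $(w^*,\Lambda_i^*)$ be an independent copy of $(w,\Lambda_i)$, and let $E=\{\Lambda_i+\Lambda_i^*>r\}$. By Jensen's inequality,
\[
\e[\la w,x\ra^2;\Lambda_i>r]\leq2|x|_2^2\,\p(\Lambda_i>r)+2\e[\la w-w^*,x\ra^2;E].
\]
Exchanging $w_j$ and $w_j^*$ preserves the joint law and the event $E$. So the cross terms vanish, and
\[
\e[\la w-w^*,x\ra^2;E]=\sum_jx_j^2\,\e[(w_j-w_j^*)^2;E]\leq4\sum_jx_j^2\,\e[w_j^2;E].
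\]
The last sum also bounds $\e[\|h(w)\circ x\|_2^2;\Lambda_i>r]$. On $E$, one of $h(w_j)$, $\Lambda_i-h(w_j)$ and $\Lambda_i^*$ exceeds $r/3$, and the last two are independent of $w_j$. Therefore
\[
\e[w_j^2;E]\leq\e[w_j^2;|w_j|>r/3]+\frac{2\sigma^2}n\p(\Lambda_i>r/3)\leq\frac{C\kappa(r)}n .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sum}
If $k\geq2$ and \eqref{tail2} holds, then $\sum_{r\in\mathcal D}r^{2k-2}\kappa(r)\to0$.
\end{lemma}

\begin{proof}
Let $\zeta\geq0$ satisfy $\p(\zeta>s)=\nu(\max(s,2))/n$ for $s\geq0$. It takes no value in $(0,2]$, and it stochastically dominates every $|W_{ij}|1_{\{|W_{ij}|>2\}}$. Since $\nu(2)\leq\int_1^2\nu(s)\,ds$,
\[
n\e\zeta\leq n\e\zeta^{2k}=4^k\nu(2)+2k\int_2^\infty s^{2k-1}\nu(s)\,ds\to0 .
\]
Summing a geometric series, we see that the first term of $\kappa$ contributes at most
\[
n\sum_{r\in\mathcal D}r^{2k-2}\e[\zeta^2;\zeta>r/3]\leq Cn\e\zeta^{2k}\to0.
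\]
For the second term, write $\Lambda_i=1+Y_i+Y_i'$, where $Y_i$ is the sum of $h(W_{ij})$ over those $j$ with $|W_{ij}|\leq2$. Then $\e Y_i\leq\sigma^2$, the summands of $Y_i$ are bounded by $2$, and its variance is at most $\sum_j\e h(W_{ij})^2=o(1)$. By Rosenthal's inequality, $\max_i\e|Y_i-\e Y_i|^{2k+1}\to0$. Every $Y_i'$ is stochastically dominated by a sum $Y$ of $n$ independent copies of $\zeta$. Rosenthal's inequality for nonnegative variables gives
\[
\e Y^{2k}\leq C\bigl((n\e\zeta)^{2k}+n\e\zeta^{2k}\bigr)\to0.
\]
If $r\geq R$ and $\Lambda_i>r/3$, then $Y_i-\e Y_i>r/8$ or $Y_i'>r/8$. Hence
\[
\sum_{r\in\mathcal D}r^{2k}\max_i\p(\Lambda_i>r/3)\leq o(1)\sum_{r\in\mathcal D}\frac1r+C\e Y^{2k}\to0 .\qedhere
\]
\end{proof}

\subsection{A leave-one-out estimate}

\begin{lemma}\label{lem:loo}
Fix $r\geq1$, and write $D=D_r(W)$ and $q^t=q^t(W_{[r]})$. There are random variables $\Xi_i^t\geq0$, for $i\leq n$ and $0\leq t\leq k$, such that $\Xi_i^t\geq r\,\Xi_i^{t-1}$ for $t\geq1$,
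\begin{equation}\label{loo1}
r|q_i^t|+|(WDq^t)_i|\leq C\,\Xi_i^t\quad\text{on }\Omega\cap\{\Lambda_i\leq4r\},
\end{equation}
and
\begin{equation}\label{loo2}
\frac1n\sum_{i=1}^n\e\bigl[(\Xi_i^t)^2;\Omega,\Lambda_i>r\bigr]\leq Cr^{2t}\kappa(r).
\end{equation}
\end{lemma}

\begin{proof}
Fix $i$. Let $w$ be the $i$-th row of $W$, and put $W'=W^{(i)}$ and $D'=D_r(W')$. Let $P'$ be the projection onto the coordinates $j$ with $\Lambda_j(W')\leq2r$. Then $0\leq D\leq D'\leq P'$. Define
\[
x^{i,s}=q^s(W'_{[r]}),\qquad z^{i,s}=r^{-1}P'W'D'x^{i,s}.
\]
We drop the superscript $i$ while $i$ is fixed. These vectors, as well as $D'$ and $\Omega_i$, are determined by $W'$, which is independent of $(w,\Lambda_i)$. On $\Omega_i$ we have $\|P'W'P'\|\leq2C_0r$, and so by Lemma \ref{lem:det},
\begin{equation}\label{xz}
|x^s|_2+|z^s|_2\leq Cr^s .
\end{equation}
Set $\Xi_i^t=\sum_{s\leq t}r^{t-s}\xi_i^s$ and $\Xi_i^{-1}=0$, where
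\begin{equation}\label{xi}
\xi_i^s=r|x_i^s|+|\la w,D'x^s\ra|+\|h(w)\circ x^s\|_2+\|h(w)\circ z^s\|_2 .
\end{equation}

We first prove \eqref{loo1}, working on $\Omega$. For $j\neq i$ we have $|D_{jj}-D'_{jj}|\leq h(w_j)/r$. Since also $z_i^s=0$,
\begin{equation}\label{DD}
r\|(D-D')x^s\|_2\leq\xi_i^s,\qquad r\|(D-D')z^s\|_2\leq\xi_i^s .
\end{equation}
If $\Lambda_i\leq4r$, then $\|w\|_2\leq4r$, and therefore
\begin{equation}\label{wD}
|\la w,Dx^s\ra|\leq|\la w,D'x^s\ra|+4r\|(D-D')x^s\|_2\leq5\xi_i^s .
\end{equation}
Now decompose
\[
(W_{[r]}-W'_{[r]})x^s=D(W-W')Dx^s+DP'W'P'(D-D')x^s+r(D-D')z^s .
\]
The last two terms have norm at most $C\xi_i^s$ by \eqref{DD}. The matrix $W-W'$ is supported on the $i$-th row and column, so the first term has norm at most $D_{ii}(|\la w,Dx^s\ra|+\|w\|_2|x_i^s|)$. This vanishes unless $\Lambda_i\leq2r$, in which case it is at most $7\xi_i^s$ by \eqref{wD}. Lemma \ref{lem:det} now gives
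\begin{equation}\label{close}
\|q^t-x^t\|_2\leq C\,\Xi_i^{t-1}\leq C\,\Xi_i^t/r\quad\text{on }\Omega.
\end{equation}
If $\Lambda_i\leq4r$, the left side of \eqref{loo1} is at most $r|x_i^t|+|\la w,Dx^t\ra|+5r\|q^t-x^t\|_2$. So \eqref{loo1} follows from \eqref{wD} and \eqref{close}.

To prove \eqref{loo2}, we first show by induction on $t$ that
\[
m_t:=\frac1n\sum_i\e\bigl[(x_i^{i,t})^2;\Omega_i\bigr]\leq Cr^{2t}.
\]
Conditioning on $W^{(i)}$ and using \eqref{row1} and \eqref{xz}, we get
\[
\frac1n\sum_i\e[(\xi_i^s)^2;\Omega_i]\leq C(r^2m_s+r^{2s}).
\]
On $\Omega$, we have $|x_i^{i,t}|\leq|q_i^t|+C\,\Xi_i^{t-1}$ by \eqref{close}, and $|q^t|_2\leq Cr^t$. On $\Omega_i\setminus\Omega$, which has probability at most $C/n$, we have $(x_i^{i,t})^2\leq Cnr^{2t}$ by \eqref{xz}. Hence
\[
m_t\leq Cr^{2t}+C\sum_{s<t}r^{2(t-1-s)}(r^2m_s+r^{2s}),
\]
which closes the induction. Conditioning on $W^{(i)}$ once more and using \eqref{row2},
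\[
\frac1n\sum_i\e[(\xi_i^s)^2;\Omega_i,\Lambda_i>r]\leq Cr^2m_s\max_i\p(\Lambda_i>r)+C\kappa(r)r^{2s}\leq Cr^{2s}\kappa(r).
\]
Summing over $s\leq t$ with the weights $r^{2(t-s)}$ yields \eqref{loo2}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:heavy}}

Fix $t<k$ and work on $\Omega$. We begin by comparing two consecutive scales. Let $r\in\mathcal D$, keep the notation of Lemma \ref{lem:loo}, and put $\hat D=D_{2r}(W)$. The entries of $\hat D-D$ lie in $[0,1]$ and vanish outside $B=\{i:r<\Lambda_i<4r\}$. Define
\[
\|x\|_{(r)}=\sqrt r\,\|\Lambda^{-1/2}x\|_2,\qquad\Theta_{r,s}=\Bigl(\sum_{i\in B}(\Xi_i^s)^2\Bigr)^{1/2}.
\]
For $x$ supported on $\{i:\Lambda_i\leq4r\}$ we have $\|x\|_2\leq2\|x\|_{(r)}$ and, by tameness, $\|\hat DWx\|_{(r)}\leq2C_0r\|x\|_2$. From the identity
\[
(W_{[2r]}-W_{[r]})q^s=\hat DW(\hat D-D)q^s+(\hat D-D)WDq^s
\]
and \eqref{loo1}, we obtain
\[
\|(W_{[2r]}-W_{[r]})q^s\|_{(r)}\leq2C_0r\|1_B\circ q^s\|_2+\|1_B\circ(WDq^s)\|_2\leq C\Theta_{r,s}.
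\]
The same bound then holds in the $\ell_2$-norm. Since $r^{t-s}\Theta_{r,s}\leq\Theta_{r,t}$, Lemma \ref{lem:det} gives $\|q^t(W_{[2r]})-q^t\|_2\leq C\Theta_{r,t}/r$. Consequently, the increment
\[
\Delta_r:=y^t(W_{[2r]})-y^t(W_{[r]})=W_{[2r]}\bigl(q^t(W_{[2r]})-q^t\bigr)+(W_{[2r]}-W_{[r]})q^t
\]
satisfies $\|\Delta_r\|_{(r)}\leq C\Theta_{r,t}$.

The weighted norms allow us to add the increments in square. Since $W_{[r]}=W$ for large $r$, we have $y^t(W)-y^t(W_*)=\sum_{r\in\mathcal D}\Delta_r$. The coordinate $\Delta_{r,i}$ vanishes unless $r>\Lambda_i/4$. By the Cauchy--Schwarz inequality,
\[
\Bigl(\sum_{r\in\mathcal D}\Delta_{r,i}\Bigr)^2\leq\Bigl(\sum_{r\in\mathcal D,\,r>\Lambda_i/4}\frac{\Lambda_i}r\Bigr)\sum_{r\in\mathcal D}\frac{r\Delta_{r,i}^2}{\Lambda_i}\leq8\sum_{r\in\mathcal D}\frac{r\Delta_{r,i}^2}{\Lambda_i}.
\]
We sum over $i$ and apply \eqref{loo2} to get
\[
\e\bigl[|y^t(W)-y^t(W_*)|_2^2;\Omega\bigr]\leq\frac Cn\sum_{r\in\mathcal D}\e[\Theta_{r,t}^2;\Omega]\leq C\sum_{r\in\mathcal D}r^{2t}\kappa(r).
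\]
As $t\leq k-1$, Lemma \ref{lem:sum} proves \eqref{heavy1}.

For \eqref{heavy2}, take $r=R$. Since $y_i^t(W_*)=D_{ii}(WDq^t)_i$, \eqref{loo1} gives $|y_i^t(W_*)|\leq C\,\Xi_i^t$ on $\Omega$, for all $i$. Consider the four terms of \eqref{xi}, conditionally on $W^{(i)}$ and on the event $\Omega_i$. The first is at most $RK$. The second splits as in \eqref{row3}. The last two have second moments $o(1)$, by Lemma \ref{lem:row} and \eqref{xz}. Hence on $\Omega$ we have $|y_i^t(W_*)|\leq S+S'$, where $S,S'\geq0$, $\e S^4\leq CK^4$, and $\e[S'^2;\Omega]=o(1)$ uniformly in $i$. It remains to use
\begin{equation}\label{split}
(S+S'-K^3)_+^2\leq2S^4/K^6+2S'^2
\end{equation}
and to average over $i$.\qed

\section{Proof of Theorem \ref{thm4}}\label{sec:gen}

\subsection{Clipping}

Let $Q$ be an $L$-algorithm of depth $k$, possibly random, and independent of $W$. For $K\geq1$, define
\[
\bar Q_t(y)=\tau_KQ_t(\tau_{K^3}y).
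\]
This is again an $L$-algorithm. Denote its queries and answers on $W$ by $\bar q^t,\bar y^t$, and those of $Q$ by $q^t,y^t$. Put $\tilde y=\tau_{K^3}\bar y$ and $\tilde q^t=Q_t(\tilde y)$, so that $\bar q^t=\tau_K\tilde q^t$.

\begin{lemma}\label{lem:clip}
Let $W$ be regular, and assume \eqref{tail2} if $k\geq2$. Let $m\leq k$. Suppose that for each $t\leq m$, at least one of $T_K(q^t)$ and $T_K(\tilde q^t)$ is negligible. Then for each $t\leq m$, both are negligible, and so is $|y^t-\tilde y^t|_1$. If in addition $t<k$, then $|y^t-\tilde y^t|_2$ is negligible, and in particular $y^t$ is delocalized.
\end{lemma}

\begin{proof}
Write $x\approx x'$ if $|x-x'|_2$ is negligible. We argue by induction on $t$, assuming that $y^s\approx\tilde y^s$ for all $s<t$. Then $q^t\approx\tilde q^t$ by \eqref{lipQ}. As $T_K$ is $1$-Lipschitz, both $T_K(q^t)$ and $T_K(\tilde q^t)$ are negligible. Hence $q^t\approx\bar q^t$. There are three cases.

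Suppose that $t<k$ and $k\geq2$. We apply Proposition \ref{prop:heavy} conditionally on $Q$. By \eqref{heavy1}, \eqref{lipQ} and the bound on $\|W_*\|$,
\[
y^t\approx y^t(W_*)=W_*q^t(W_*)\approx W_*q^t .
\]
In the same way, $\bar y^t\approx\bar y^t(W_*)\approx W_*\bar q^t$. Therefore $y^t\approx\bar y^t$. By \eqref{heavy2}, $T_{K^3}(\bar y^t)$ is negligible, that is, $\bar y^t\approx\tilde y^t$.

Suppose that $t=0$ and $k=1$. Conditionally on $Q$, the queries are nonrandom. By \eqref{row1}, $\e[|y^0-\bar y^0|_2^2\mid Q]\leq CT_K(q^0)^2$. By \eqref{row3} and \eqref{split}, $\e T_{K^3}(\bar y^0)^2\leq C/K^2+o(1)$. So again $y^0\approx\bar y^0\approx\tilde y^0$.

Suppose that $t=k$. By \eqref{dual}, $|\bar y^k|_2\leq N(W)K$. Thus
\[
|y^k-\tilde y^k|_1\leq N(W)|q^k-\bar q^k|_2+\frac{|\bar y^k|_2^2}{K^3}\leq N(W)|q^k-\bar q^k|_2+\frac{N(W)^2}K,
\]
which is negligible by Lemma \ref{lem:21}.
\end{proof}

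\subsection{Main argument}\label{sec:main}

If $k=1$, let $W=A_n$. If $k\geq2$, let $W$ be obtained from $A_n$ by setting to zero the entries that exceed $M=n^{1/(2k)}$ in absolute value. The integral in \eqref{tail} is at least $\nu_n(M)(n-1)/(2k)$, and so $\p(W\neq A_n)\leq n\nu_n(M)\to0$. We have $|\e W_{ij}|\leq\sigma^2/(nM)$, and the rest of \eqref{reg} follows from \eqref{lind}. Also, \eqref{tail} implies \eqref{tail2}. It therefore suffices to compare $W$ with $G_n$, and Lemma \ref{lem:clip} applies to both matrices.

Assume first that \eqref{lipQ} and \eqref{lipPsi} hold for all $y,z$ with a single $L$. Define
\[
\Psi_1(y)=\sum_{t=0}^kT_K\bigl(Q_t(\tau_{K^3}y)\bigr),\qquad\Psi_2(y)=\Psi(\tau_{K^3}y).
\]
Since $|\tau_{K^3}x-\tau_{K^3}x'|_2^2\leq2K^3|x-x'|_1$, for each fixed $K$ the pairs $(\bar Q,\Psi_1)$ and $(\bar Q,\Psi_2)$ satisfy the assumptions of Proposition \ref{prop:bdd}.

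The Gaussian queries are delocalized, so by Lemma \ref{lem:clip} the quantity $\Psi_1(\bar y(G_n))=\sum_tT_K(\tilde q^t(G_n))$ is negligible. By Proposition \ref{prop:bdd}, so is $\Psi_1(\bar y(W))$. This verifies the hypothesis of Lemma \ref{lem:clip} for $W$. Applying the lemma to both matrices and using \eqref{lipPsi}, we find that
\[
\Psi(y(W))-\Psi_2(\bar y(W))\quad\text{and}\quad\Psi(y(G_n))-\Psi_2(\bar y(G_n))
\]
are negligible. By Proposition \ref{prop:bdd}, $\Psi_2(\bar y(W))-\Psi_2(\bar y(G_n))\to0$ in probability for each $K$. Hence $\Psi(y(W))-\Psi(y(G_n))$ is negligible. As it does not depend on $K$, it tends to zero in probability.

Now let $(Q,\Psi)$ be any admissible pair. With probability tending to one, $\|G_n\|\leq C\sigma$ for an absolute constant $C$ \cite[Corollary 4.4.8]{Ver}. On this event, \eqref{lipQ} and induction on $t$ give $\max_{t<k}|y^t(G_n)|_2\leq\rho-1$ for a nonrandom $\rho$ independent of $n$. Define $(Q^\rho,\Psi^\rho)$ by projecting each of $y^0,\ldots,y^{k-1}$ onto the ball $\{|x|_2\leq\rho\}$ before applying $Q$ and $\Psi$. This pair satisfies \eqref{lipQ} and \eqref{lipPsi} globally, and with probability tending to one it has the same Gaussian orbit as $Q$. The case already proved applies to $Q^\rho$, with the test function $\Psi^\rho$ and also with $y\mapsto\max_{t<k}|y^t|_2$. The latter shows that, with probability tending to one, the projections do nothing along the orbit of $Q^\rho$ on $W$. This orbit is then the orbit of $Q$, and $\Psi^\rho=\Psi$ on it.\qed

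\medskip
Applying Lemma \ref{lem:clip} to $Q^\rho$ and $G_n$, we also obtain the following fact for every admissible pair and every $t<k$:
\begin{equation}\label{deloc}
\text{if $q^0(G_n),\ldots,q^t(G_n)$ are delocalized, then so is $y^t(G_n)$.}
\end{equation}

\section{Proofs of Theorems \ref{thm1} and \ref{thm3}}\label{sec:amp}

Delocalization implies that $|u^0|_2$ and $|Z|_2$ are bounded in probability. We may replace $(u^0,Z)$ by zero when one of these norms exceeds a large constant. So we assume that $|u^0|_2$ and $|Z|_2\geq\|Z/n\|$ are bounded by a constant.

We express the iterates as functions of the answers $y$. Let $U^0=u^0$. For Definition \ref{def1}, set
\[
Q_t=U^t,\qquad U^{t+1}=F_t\bigl(y^t+ZQ_t/n,U^t,\ldots,U^0\bigr).
\]
For Definition \ref{def2}, set
\[
Q_t=f_t(U^t,\ldots,U^0),\qquad U^{t+1}=y^t+ZQ_t/n-\sum_{j=1}^tb_{t,j}Q_{j-1},
\]
where $b_{t,j}$ is computed from $U^t,\ldots,U^0$. These coefficients are bounded, and they are Lipschitz functions of $U^t,\ldots,U^0$ for $|\cdot|_1$. In both cases, $U^t(y(X_n))$ is the $t$-th iterate of the AMP.

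By induction, $U^t$ and $Q_t$ are functions of $y^0,\ldots,y^{t-1}$ that are bounded and Lipschitz for $|\cdot|_2$ on balls, uniformly in $n$. Moreover, $U^{k+1}$ depends on $y^k$ coordinatewise, so $|U^{k+1}(y)-U^{k+1}(z)|_1$ obeys a bound of the form \eqref{lipPsi}. Let $\Psi$ be the average of $\phi$ over the coordinates of $(U^k,\ldots,U^0)$ in case (i), and of $(U^{k+1},\ldots,U^0)$ in case (ii). Then $(Q,\Psi)$ is admissible; in case (i) this uses the Cauchy--Schwarz inequality.

We check by induction that $U^t$ and $Q_t$ are delocalized along the Gaussian orbit for $t\leq k$. Delocalization is preserved by sums, by bounded scalar factors, and by coordinatewise Lipschitz functions. This settles $t=0$. If the claim holds up to some $t<k$, then $y^t(G_n)$ is delocalized by \eqref{deloc}. So is $ZQ_t/n$, because for every $x$,
\[
|(Z-\tau_KZ)x/n|_2\leq T_K(Z)|x|_2,\qquad\|(\tau_KZ)x/n\|_\infty\leq K|x|_2 .
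\]
The claim for $t+1$ follows. Theorem \ref{thm4} now gives (i) and (ii).

Finally, suppose that the functions $F_t$, or $f_t$, are bounded, and assume only \eqref{lind}. Then $\|Q_t\|_\infty$ is bounded for $1\leq t\leq k$. Using $|x|_2^2\leq\|x\|_\infty|x|_1$, we see by induction that $U^t$ is uniformly continuous from $|\cdot|_1$ to $|\cdot|_1$, and $Q_t$ from $|\cdot|_1$ to $|\cdot|_2$, with nonrandom moduli independent of $n$. So \eqref{cont} holds for the function $\Psi$ of case (ii).

Replace the first query $Q_0$ by $\tau_KQ_0$, leaving the maps $Q_1,\ldots,Q_k,\Psi$ unchanged, and denote the answers of the new algorithm by $y_K$. By Proposition \ref{prop:bdd}, $\Psi(y_K(A_n))-\Psi(y_K(G_n))\to0$ in probability for each $K$. For $W=A_n$ and $W=G_n$, the residual with respect to the original algorithm satisfies
\[
\mathcal R_W(y_K(W))\leq N(W)T_K(Q_0),
\]
which is negligible. By Lemmas \ref{lem:stab} and \ref{lem:21}, $\Psi(y_K(W))-\Psi(y(W))$ is negligible, and (ii) follows.\qed

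\section{Proof of Theorem \ref{thm2}}\label{sec:nec}

Write $W=A_n$. To prove necessity, we take $Z=0$ and let each $F_t$ return its first argument, so that $u^{[t]}(A)=W^tu^0$, where $W^t$ is a matrix power. Jensen's inequality for the spectral measure of $W$ at the basis vector $e_i$ gives
\begin{equation}\label{jensen}
\|W^je_i\|_2\leq\|W^me_i\|_2^{j/m},\qquad1\leq j\leq m.
\end{equation}

\subsection{Triangular arrays}

By Theorem \ref{thm1}, $(H_k)$ implies (i). Conversely, assume (i). Take $u^0=(1,\ldots,1)$ and let $\phi$ be a bounded Lipschitz function of $u^{[1]}$. Taking expectations in (i), we find that $n^{-1/2}\sum_ja_{1j}$ converges in law to a standard Gaussian. Feller's converse to the central limit theorem gives \eqref{lind}.

Now let $k\geq2$ and let $u^0$ be standard Gaussian. By Section \ref{sec:amp}, $u^{[k]}(G)$ is delocalized. Applying (i) to the functions $(|s|-K)_+^2$, we see that $u:=u^{[k]}(A)$ is delocalized too. The set $B=\{i:\max_j|W_{ij}|>1\}$ satisfies $\e|B|\leq n\nu_n(1)=o(n)$ by \eqref{lind}. Since $|1_B\circ u|_2\leq T_K(u)+K\sqrt{|B|/n}$ for every $K$, the variable $Y=|1_B\circ u|_2^2$ tends to zero in probability.

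Given $W$, the variable $Y$ is a nonnegative quadratic form in a Gaussian vector, so $\e[Y^2\mid W]\leq3\e[Y\mid W]^2$. By the Paley--Zygmund inequality, $Y\geq\e[Y\mid W]/2$ with conditional probability at least $1/12$. Hence $\e[Y\mid W]\to0$ in probability. By \eqref{jensen},
\[
\e[Y\mid W]=\frac1n\sum_{i\in B}\|W^ke_i\|_2^2\geq\frac1n\sum_{i\in B}\|We_i\|_2^{2k}\geq\sum_{i\leq j}Y_{ij},\qquad Y_{ij}:=\frac{|W_{ij}|^{2k}}n1_{\{|W_{ij}|>1\}} .
\]
The $Y_{ij}$ are independent, so
\[
\e\exp\Bigl(-\sum_{i\leq j}Y_{ij}\Bigr)\leq\exp\Bigl(-\frac12\sum_{i\leq j}\e\min(Y_{ij},1)\Bigr).
\]
The left side tends to one. Therefore $n\e[\min(|W_{12}|^{2k},n);|W_{12}|>1]\to0$. This quantity is at least $2k$ times the integral in \eqref{tail}, which proves (a).

\subsection{A fixed law}

Put $\alpha=4k/(k+1)$, so that $2/\alpha=1/2+1/(2k)$. For a fixed law of finite variance, \eqref{lind} always holds. If $k\geq2$, then $\alpha<2k$, and \eqref{iid} gives $\nu_n(s)\leq o(1)n^{1-\alpha/2}s^{-\alpha}$ uniformly in $s\geq1$. The integral in \eqref{tail} is then $o(1)n^{2-\alpha/2-\alpha/(2k)}=o(1)$. So \eqref{iid} implies $(H_k)$. In view of Theorem \ref{thm1} and part (a), it remains to show that if \eqref{iid} fails, then (ii) fails for some bounded Lipschitz $\phi$.

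Suppose that $s_l^\alpha\,\p(|a|>s_l)\geq c>0$ along a sequence $s_l\to\infty$. Let $\gamma\geq1$ be a constant to be chosen, and let $n$ run through the values $\lfloor(s_l/\gamma)^{\alpha/2}\rfloor$. Then $s_l\geq\gamma n^{1/2+1/(2k)}$, and $n^2\p(|a|>s_l)$ is bounded away from zero. Hence the probability of the event
\[
\mathcal E=\bigl\{|W_{jj'}|>\gamma n^{1/(2k)}\text{ for some }j<j'\leq n/2\bigr\}
\]
is bounded away from zero. We show that this single large entry affects a positive fraction of the coordinates of $u^{[k+1]}(A)$, where $u^0$ is standard Gaussian.

Fix $i>n/2$ and let $\Pi=I-e_ie_i^{\mathsf T}$, so that $W^{(i)}=\Pi W\Pi$. Expand $(\Pi W)^{k+1}e_i=(W-e_ie_i^{\mathsf T}W)^{k+1}e_i$. This produces $2^{k+1}$ terms of the form $\pm W^{j_0}e_i\prod_{p\geq1}\la e_i,W^{j_p}e_i\ra$ with $\sum_{p\geq0}j_p=k+1$. By \eqref{jensen}, each has norm at most $\|W^{k+1}e_i\|_2$. Therefore
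\[
2^{k+1}\|W^{k+1}e_i\|_2\geq\|(\Pi W)^{k+1}e_i\|_2=\|(W^{(i)})^kWe_i\|_2 .
\]
On $\mathcal E$, the matrix $W^{(i)}$ has an eigenvalue of modulus at least $\gamma n^{1/(2k)}$. Let $\psi$ be a corresponding unit eigenvector, chosen as a function of $W^{(i)}$. Projecting onto $\psi$ gives
\begin{equation}\label{lower}
\|W^{k+1}e_i\|_2\geq2^{-k-1}\gamma^k|S|,\qquad S:=\sum_j\psi_ja_{ij}.
\end{equation}
Condition on $W^{(i)}$, which determines $\mathcal E$ and $\psi$ and is independent of the $i$-th row. Then $\e S^2=1$. By the Marcinkiewicz--Zygmund and Jensen inequalities,
\[
\e|S|\geq c_0\,\e\Bigl(\sum_j\psi_j^2a_{ij}^2\Bigr)^{1/2}\geq c_0\,\e|a|
\]
for an absolute constant $c_0>0$. By the Paley--Zygmund inequality, $|S|\geq c_1$ with conditional probability at least $c_1$, where $c_1>0$ depends only on the law of $a$.

Given $W$, the variable $u_i^{[k+1]}(A)$ is centered Gaussian with standard deviation $\|W^{k+1}e_i\|_2$. So \eqref{lower} yields a constant $c_2>0$, \emph{independent of $\gamma$}, such that
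\[
\p\bigl(|u_i^{[k+1]}(A)|\geq c_2\gamma^k\bigm|\mathcal E\bigr)\geq c_2\quad\text{for all }i>n/2 .
\]
Let $\phi(s)=\min(1,(|s|-K)_+)$, applied to $u^{[k+1]}$. We have $\Phi_{k+1,n}(G)\leq\|G_n\|^{2k+2}|u^0|_2^2/K^2$. We can thus fix $K$ so that $\Phi_{k+1,n}(G)\leq c_2/8$ with probability tending to one. Then we choose $\gamma$ with $c_2\gamma^k\geq K+1$. This gives $\e[\Phi_{k+1,n}(A)\mid\mathcal E]\geq c_2/2$. Since $0\leq\phi\leq1$,
\[
\p\bigl(\Phi_{k+1,n}(A)\geq c_2/4\bigr)\geq c_2\,\p(\mathcal E)/4 .
\]
The right side is bounded away from zero along our subsequence, so (ii) fails.\qed

\appendix

\section{Two norm bounds}

Throughout the appendix, $W\in M_n(\R)$ has independent upper triangular entries with $|\e W_{ij}|\leq1/n$ and $\e W_{ij}^2\leq\sigma^2/n$. Constants depend only on $\sigma$. The first bound is a standard application of symmetrization.

\begin{lemma}\label{lem:21}
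$\e N(W)\leq C$.
\end{lemma}

\begin{proof}
Split $W$ into its upper triangular part and its strictly lower triangular part. Each part has independent rows $w_1,\ldots,w_n$, with $\e\la w_i,x\ra^2\leq(1+\sigma^2)/n$ for $\|x\|_2\leq1$. Let $\eps_i$ be independent random signs. The symmetrization and contraction inequalities give
\[
\e\sup_{\|x\|_2\leq1}\sum_i|\la w_i,x\ra|\leq\sup_{\|x\|_2\leq1}\sum_i\e|\la w_i,x\ra|+4\e\Bigl\|\sum_i\eps_iw_i\Bigr\|_2\leq\bigl(\sqrt{1+\sigma^2}+4\sigma\bigr)\sqrt n .
\]
The claim follows, since $N(W)=n^{-1/2}\sup_{\|x\|_2\leq1}\|Wx\|_1$.
\end{proof}

The second bound rests on two results of Benaych-Georges, Bordenave and Knowles. Let $H\in M_n(\R)$ have independent centered upper triangular entries with $|H_{ij}|\leq1$ and $\e H_{ij}^2\leq1/n$. Let $\mathcal B$ be its nonbacktracking matrix, with entries $\mathcal B_{(i,j),(i',j')}=H_{i'j'}1_{\{j=i'\}}1_{\{i\neq j'\}}$.
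\begin{itemize}
\item \cite[Theorem 2.5, with $q=\kappa=1$]{BBK} There are absolute constants $C,c>0$ such that for all $\lambda\geq1$, the probability that the spectral radius of $\mathcal B$ is at least $\lambda$ is at most $Cn^{3-c\log\lambda}$.
\item \cite[Lemma 4.1]{BBK} A number $z$ with $|z|>1$ is an eigenvalue of $\mathcal B$ if and only if $M(z)-H(z)$ is singular, where $M(z)$ is diagonal and
\[
M(z)_{ii}=1+\sum_j\frac{H_{ij}^2}{z^2-H_{ij}^2},\qquad H(z)_{ij}=\frac{zH_{ij}}{z^2-H_{ij}^2}.
\]
\end{itemize}
The proof below follows that of \cite[Proposition 4.2]{BBK}, but keeps the individual row sums instead of their maximum.

\begin{lemma}\label{lem:tame}
There is a constant $C_0$ such that $\p\bigl(\|\Lambda(W)^{-1/2}W\Lambda(W)^{-1/2}\|>C_0\bigr)\leq Cn^{-2}$.
\end{lemma}

\begin{proof}
We must show that, outside an event of probability $Cn^{-2}$, we have $|\la x,Wx\ra|\leq C_0\sum_i\Lambda_ix_i^2$ for all $x$. We use the elementary bound
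\begin{equation}\label{schur}
|\la x,Xx\ra|\leq\sum_ix_i^2\sum_j|X_{ij}|,\qquad X\in M_n(\R).
\end{equation}
Let $J$ have entries $W_{ij}1_{\{i\neq j,\,|W_{ij}|\leq1\}}$. The absolute row sums of $W-J$ are at most $\Lambda_i$, and those of $\e J$ are at most $1+\sigma^2$. By \eqref{schur}, it remains to treat $H=(J-\e J)/(2\sigma)$. This matrix satisfies the assumptions above, and $\sum_jH_{ij}^2\leq C\Lambda_i$.

Fix $\lambda\geq2$ with $c\log\lambda\geq5$. Outside an event of probability $Cn^{-2}$, the symmetric matrix $M(z)-H(z)$ is nonsingular for all real $z$ with $|z|\geq\lambda$. It is continuous in $z$ and tends to the identity as $z\to\pm\infty$. It is therefore positive definite at $z=\pm\lambda$. At these two points,
\[
|H(z)_{ij}-H_{ij}/z|\leq H_{ij}^2/6,\qquad M(z)_{ii}\leq1+\sum_jH_{ij}^2/3 .
\]
Together with \eqref{schur}, this gives
\[
\pm\frac{\la x,Hx\ra}\lambda\leq\sum_ix_i^2\Bigl(1+\frac12\sum_jH_{ij}^2\Bigr)\leq C\sum_i\Lambda_ix_i^2 .\qedhere
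\]
\end{proof}

\end{document}
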